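\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label={\upshape(\arabic*)},nosep}
\setitemize{nosep}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\cm}{\mathsf{cm}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
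\newcommand{\sh}{\mathscr}
\newcommand{\cat}{\mathcal}
\newcommand{\shHom}{\sh{H}om}
\newcommand{\shExt}{\sh{E}xt}
\newcommand{\OO}{\sh{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\gen}[1]{\langle #1\rangle_{\mathrm{ext}}}

\begin{document}

\title{Classifying Serre subcategories of maximal Cohen--Macaulay sheaves on terminal threefolds and on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Serre subcategories of the exact category of maximal Cohen--Macaulay sheaves on a quasi-projective complex threefold $X$ with Gorenstein terminal singularities. Supports do not detect them. They correspond to the faces of a centrally symmetric polytope in $(\Cl X/\Pic X)\otimes\bbR$, which is read off from the minimal models of the singularities. In particular, there is no nontrivial Serre subcategory if and only if $X$ is $\bbQ$-factorial. The same faces classify the torsion classes and the torsionfree classes closed under tensoring with line bundles.

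We also show that in dimension two the Serre subcategories still correspond to sets of irreducible components, and we construct a log terminal threefold singularity with $2^{2^{\aleph_0}}$ Serre subcategories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Subcategories of coherent sheaves on a noetherian scheme tend to be governed by subsets of the scheme. This is so for Serre subcategories by Gabriel \cite{Gab}. In the affine case it is so for torsionfree classes by Takahashi \cite{Tak} and for torsion classes by Stanley and Wang \cite{SW}. Saito \cite{Sai23} globalized the last two results for subcategories closed under tensoring with line bundles. More recently, Kobayashi and Saito \cite{KS} showed that a category of finitely generated modules closed under kernels and extensions is determined by the depths of its objects.

Saito also took up the problem of classifying the Serre subcategories of the exact category $\cm X$ of maximal Cohen--Macaulay sheaves. He solved it for Cohen--Macaulay schemes of dimension one with an ample line bundle, where they correspond to the sets of irreducible components. His proof uses that $\cm X$ is then a torsionfree class of coherent sheaves, which fails in higher dimension. Among the related results, weak torsion pairs of maximal Cohen--Macaulay modules over a hypersurface are again described by sets of components \cite{KTT}, and extension-closed subcategories have been studied over hypersurfaces of finite or countable representation type \cite{IT}.

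The first aim of this paper is to solve the problem for all quasi-projective complex threefolds $X$ with Gorenstein terminal singularities. Here the answer is of a new kind. The singularities of $X$ are isolated compound Du Val (cDV) points. Each of them has finitely many minimal models $Y$, and the closed fibre of $Y$ is a $1$-cycle $Z_Y$, on which every Weil divisor $D$ on $X$ has a degree $D\cdot Z_Y$. We put
\[
P_X:=\{D\in(\Cl X/\Pic X)\otimes\bbR\mid D\cdot Z_Y\le 1\text{ for all such }Y\}.
\]
This is a centrally symmetric polytope. We count $\emptyset$ and $P_X$ among its faces, and for a face $F$ we set
\[
\cm_FX:=\{0\}\cup\{\sh M\in\cm X\setminus\{0\}\mid \det\sh M/\rk\sh M\in F\}.
\]

\begin{thma}[$=$ Theorem \ref{thm:main}]\label{thma:main}
Let $X$ be a quasi-projective complex threefold with Gorenstein terminal singularities, or the spectrum of a complete isolated cDV singularity. Then $F\mapsto\cm_FX$ is an isomorphism between the following lattices:
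\begin{itemize}
\item The lattice of faces of $P_X$.
\item The lattice of Serre subcategories of $\cm X$.
\end{itemize}
Moreover, a torsion class or a torsionfree class of $\cm X$ is a Serre subcategory if and only if it is closed under tensoring with line bundles.
\end{thma}

Thus $\cm X$ has finitely many Serre subcategories, even when its representation type is wild. Their lattice sees a global invariant of $X$, the \emph{defect} $\sigma(X):=\rk(\Cl X/\Pic X)$.

\begin{thma}[$=$ Corollary \ref{cor:defect}]
For $X$ as above, every maximal chain of Serre subcategories of $\cm X$ has length $\sigma(X)+1$. In particular, $0$ and $\cm X$ are the only Serre subcategories if and only if $X$ is $\bbQ$-factorial.
\end{thma}

For a nodal threefold, $P_X$ is a linear section of a cube. For an isolated singularity $uv=f(x,y)$, where $f$ has $m$ prime factors, there are exactly $3^m-2^{m+1}+3$ Serre subcategories. See \S\ref{ss:polytopes}.

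The second aim is to see what happens on either side of Theorem \ref{thma:main}. Below dimension three, supports still suffice.

\begin{thma}[cf.\ Theorem \ref{thm:surface}]
Let $X$ be a noetherian Cohen--Macaulay scheme of dimension at most two with an ample line bundle. Then there is a bijection between the following:
\begin{itemize}
\item The Serre subcategories of $\cm X$.
\item The sets of irreducible components of $X$.
\end{itemize}
\end{thma}

For threefolds with worse singularities, no polytope can give the answer.

\begin{thma}[cf.\ Theorem \ref{thm:wild}]
There is a complete three-dimensional isolated log terminal singularity $R$ such that $\cm R$ has $2^{2^{\aleph_0}}$ Serre subcategories.
\end{thma}

We do not treat non-Gorenstein terminal singularities or non-isolated cDV singularities.

Let us indicate the proof of Theorem \ref{thma:main} and its sources. Serre subcategories of any exact category are the faces of its Grothendieck monoid \cite{Sai22}. The difficulty is to show that rank and determinant control these faces. The key step is that every subcategory of $\cm R$ closed under extensions and direct summands is covered by its $\Ext$-projective objects, when $R$ is an isolated cDV singularity (Proposition \ref{prp:cover}). We prove this by adapting Langton's elementary modifications \cite{Lan} along a Du Val hyperplane section. It reduces the problem to rigid modules, for which we rely on the work of Van den Bergh \cite{VdB}, Iyama--Wemyss \cite{IW14} and Wemyss \cite{Wem}; see also \cite{Tom}. Along the way we determine the cone spanned by the ranks and determinants of all maximal Cohen--Macaulay modules. This is a version of the Cohen--Macaulay cone of Chan and Kurano \cite{CK}, which Dao and Kurano \cite{DK} computed for certain hypersurfaces $uv=f$.

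\medskip
\noindent
{\bf Conventions.}
Subcategories are full, additive and closed under isomorphisms. We write $\add\cat X$ for the closure of $\cat X$ under direct summands and $\gen{\cat X}$ for its closure under extensions. The category $\add\gen{\cat X}$ is closed under both. A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. For a noetherian scheme $X$, the category $\cm X$ consists of the coherent sheaves $\sh M$ with $\depth\sh M_x\ge\dim\OO_{X,x}$ for all $x\in X$, and $\cm R:=\cm(\Spec R)$.

For elements $c,c'$ of a polyhedral cone $C$, we write $c'\preceq c$ if $ac-c'\in C$ for some integer $a>0$. This means that $c'$ lies in the smallest face of $C$ containing $c$.

\section{Preliminaries}

In this section, $X$ is a noetherian scheme with an ample line bundle $\sh L$. We call the sheaves $\sh M(j):=\sh M\otimes\sh L^{\otimes j}$ the \emph{twists} of $\sh M$.

\subsection{Subcategories of maximal Cohen--Macaulay sheaves}

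A \emph{conflation} is a short exact sequence $0\to\sh A\to\sh B\to\sh C\to0$ with all terms in $\cm X$. By the depth lemma, every surjection between objects of $\cm X$ is part of a conflation.

\begin{dfn}
Let $\cat X$ be an extension-closed subcategory of $\cm X$.
\begin{enumerate}
\item $\cat X$ is a \emph{torsion class} (resp.\ \emph{torsionfree class}) of $\cm X$ if, for every conflation as above, $\sh B\in\cat X$ implies $\sh C\in\cat X$ (resp.\ $\sh A\in\cat X$).
\item $\cat X$ is a \emph{Serre subcategory} of $\cm X$ if it is both a torsion class and a torsionfree class.
\item $\cat X$ is \emph{twist-closed} if it is closed under tensoring with line bundles.
\end{enumerate}
\end{dfn}

\begin{lem}[cf.\ {\cite[\S4]{Sai23}}]\label{lem:twist}
Every Serre subcategory $\cat S$ of $\cm X$ is twist-closed.
\end{lem}
\begin{proof}
A globally generated line bundle $\sh N$ admits a locally split surjection $\OO_X^{\oplus n}\to\sh N$. Tensoring this map and its dual with $\sh M\in\cat S$ gives $\sh M\otimes\sh N^{\pm1}\in\cat S$. Since $\sh L$ is ample, the globally generated line bundles generate $\Pic X$.
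\end{proof}

\subsection{Lifting morphisms and extensions}

\begin{lem}\label{lem:lift}
Let $\sh A$ and $\sh C$ be coherent sheaves, and let $A$ be the semilocal ring of $X$ at a finite set $\Gamma$ of points. Up to a unit of $A$, every element of $\Ext^i_A(\sh C_A,\sh A_A)$ is induced by an element of $\Ext^i_X(\sh C(-j),\sh A)$ for some $j\ge0$.
\end{lem}
\begin{proof}
There is a section $s$ of some power $\sh L^{\otimes m}$ whose nonvanishing locus $U$ is affine and contains $\Gamma$ \cite[4.5.4]{EGA}. The inclusion $\iota\colon U\to X$ is affine and $\iota_*\iota^*\sh A=\varinjlim_j\sh A(mj)$. Hence
\[
\Ext^i_U(\sh C|_U,\sh A|_U)=\varinjlim_j\Ext^i_X(\sh C,\sh A(mj)).
\]
The module $\Ext^i_A(\sh C_A,\sh A_A)$ is a localization of the left-hand side.
\end{proof}

\section{Maximal Cohen--Macaulay modules over cDV singularities}\label{s:local}

Throughout this section, $(R,\mm)$ is a complete isolated cDV singularity. That is, $R\cong\bbC[[x,y,z,t]]/(f+tg)$ is an isolated singularity and $f\in\bbC[[x,y,z]]$ defines a Du Val singularity. Our goal is Theorem \ref{thm:local}, which describes the quotients of the iterated self-extensions of a module.

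The category $\cm R$ is Krull--Schmidt. For $M,N\in\cm R$, the module $\Ext^1_R(M,N)$ has finite length. Auslander--Reiten duality (cf.\ \cite[Theorem 8.3]{IY}) gives
\begin{equation}\label{eq:CY}
\Ext^1_R(M,N)=0\iff\Ext^1_R(N,M)=0.
\end{equation}
The \emph{class} $[M]:=(\rk M,\det M)\in\bbZ\oplus\Cl R$ is additive on conflations.

\subsection{Covers by Ext-projective modules}

Fix $t\in\mm$ such that $\bar R:=R/(t)$ is a Du Val singularity, and write $\bar N:=N/tN$. The category $\cm\bar R$ has only finitely many indecomposable objects \cite[Chapter 10]{Yos}. Let $G$ be their direct sum, and let $e(V)$ be the length of $\Ext^1_{\bar R}(G,V)$. For a nonsplit conflation $0\to V'\to V\to V''\to0$ in $\cm\bar R$, the connecting map $\Hom(G,V'')\to\Ext^1(G,V')$ is nonzero. Therefore
\begin{equation}\label{eq:drop}
e(V)<e(V')+e(V'').
\end{equation}
We call $P\in\cm R$ \emph{elementary} if $\bar P$ is indecomposable.

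\begin{lem}\label{lem:Langton}
Let $\cat E\subseteq\cm R$ be closed under extensions and direct summands. Then every $N\in\cat E$ is a quotient of a finite direct sum of elementary modules in $\cat E$.
\end{lem}
\begin{proof}
We use induction on $(\rk N,e(\bar N))$ in the lexicographic order. We may assume that $\bar N=L\oplus L'$ with $L,L'\ne0$. Let $N_1$ and $N_1'$ be the preimages in $N$ of $L'$ and $L$, respectively. The exact sequence
\[
0\to tN\to N_1\oplus N_1'\to N\to0
\]
shows that $N_1,N_1'\in\cat E$. Thus, for any object of $\cat E$, the preimage of a direct summand of its reduction modulo $t$ again belongs to $\cat E$.

Put $N_0:=N$. Suppose that we have constructed $N_j\in\cat E$ with
\[
tN_{j-1}\subseteq N_j\subseteq N_{j-1},\qquad N_{j-1}/N_j\cong L,\qquad N_j/tN_{j-1}\cong L'.
\]
Consider the following extension of $L'$ by $L$:
\[
0\to tN_{j-1}/tN_j\to\bar N_j\to N_j/tN_{j-1}\to0.
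\]
If it does not split, we stop; then $e(\bar N_j)<e(\bar N)$ by \eqref{eq:drop}. If it splits, let $N_{j+1}\subseteq N_j$ be the preimage of a complement of the first term. Then $N_{j+1}\in\cat E$ satisfies the same conditions, and
\[
N_{j+1}+tN_{j-1}=N_j,\qquad N_{j+1}\cap tN_{j-1}=tN_j.
\]
By induction on $j$, these equalities give
\[
N_j+tN=N_1,\qquad N_j=N_{j+1}+t^jN,\qquad N_j\cap tN=tN_{j-1}.
\]

Suppose that the process never stops, and put $K:=\bigcap_jN_j$. Since $N$ is $t$-adically complete, the second equality gives $N_j=K+t^jN$. The third gives $K\cap tN=tK$. Hence $t$ is regular on $C:=N/K$, and $\bar C\cong L$, $\bar K\cong L'$. So $K$ and $C$ are nonzero objects of $\cm R$. If $\xi\in\Ext^1_R(C,K)$ is the class of $N$, then $N_j$ is the extension with class $t^j\xi$. It splits for large $j$.

In either case, we have found $N'=N_j\in\cat E$ with $N'+tN=N_1$ such that $N'$ is decomposable or $e(\bar N')<e(\bar N)$. As $\rk N'=\rk N$, the assertion holds for $N'$ by the induction hypothesis. By symmetry, it also holds for some submodule $N''\in\cat E$ with $N''+tN=N_1'$. Finally, $N'+N''=N$ by Nakayama's lemma.
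\end{proof}

\begin{prp}\label{prp:cover}
Let $\cat E\subseteq\cm R$ be closed under extensions and direct summands. Then every $N\in\cat E$ is a quotient of some $Q\in\cat E$ with $\Ext^1_R(Q,\cat E)=0$.
\end{prp}
\begin{proof}
Call $Q\in\cat E$ \emph{$\Ext$-projective} if $\Ext^1_R(Q,\cat E)=0$. Let $P\in\cat E$ be elementary and not $\Ext$-projective. Then there is a nonsplit surjection $B\to P$ with $B\in\cat E$. Applying Lemma \ref{lem:Langton} to $B$, we obtain a surjection $\bigoplus_iP_i\to P$ with $P_i\in\cat E$ elementary, none of whose components is an isomorphism.

Start from the cover of $N$ given by Lemma \ref{lem:Langton}, and repeat this replacement $c$ times. Then $N$ is the sum of the images of finitely many maps of two kinds. Those of the first kind have an $\Ext$-projective source. Those of the second kind factor through a composite $P'\to P$ of $c$ non-isomorphisms between elementary modules.

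A map between elementary modules which is an isomorphism modulo $t$ is an isomorphism. So, modulo $t$, the composite $P'\to P$ lies in the $c$-th power of the radical of $\End_{\bar R}(G)$. This algebra is module-finite over $\bar R$, so that power is contained in $\mm\End_{\bar R}(G)$ for large $c$. The maps of the second kind then have image in $\mm N$, and Nakayama's lemma finishes the proof.
\end{proof}

\subsection{Ranks and determinants}

A \emph{minimal model} of $R$ is a crepant projective birational morphism $Y\to\Spec R$ such that $Y$ is $\bbQ$-factorial and terminal. We need the following known results.

\begin{fct}\label{fct:MMP}
\leavevmode
\begin{enumerate}
\item {\upshape(\cite{Reid,Kaw,KM}, \cite[\S3.4]{VdB})} The ring $R$ has finitely many minimal models. Each minimal model $Y$ is locally factorial and is an isomorphism over the punctured spectrum. Its reduced closed fibre is a union of curves $C_1,\dots,C_n$ with $n\ge0$, and $D\mapsto(D\cdot C_i)_i$ is an isomorphism $\Cl R=\Pic Y\to\bbZ^n$. Every $D\in\Cl R$ is nef on some minimal model.
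\item {\upshape(\cite[Theorem 1.14]{Reid})} For a general $t\in\mm$, the surface $V(t)\subseteq Y$ is normal and is dominated by the minimal resolution $S$ of the Du Val singularity $R/(t)$. The image of the fundamental cycle of $S$ is the cycle $Z_Y=\sum_i\ell_iC_i$ of the closed fibre of $Y$.
\item {\upshape(\cite[\S\S3.2, 3.5]{VdB})} There are globally generated vector bundles $\sh M_i$ on $Y$ of rank $\ell_i$ with $\det\sh M_i\cdot C_j=\delta_{ij}$. The modules $T_i:=\Gamma(Y,\sh M_i)$ are indecomposable objects of $\cm R$, and $T_Y:=R\oplus T_1\oplus\dots\oplus T_n$ is rigid. Every globally generated bundle $\sh M$ of rank $r>0$ on $Y$ fits into an exact sequence $0\to\OO_Y^{\oplus(r-1)}\to\sh M\to\det\sh M\to0$.
\item {\upshape(\cite[Theorem 4.16]{IW14}, \cite[\S4]{Wem})} If $K\in\cm R$ and $T_Y\oplus K$ is rigid, then $K\in\add T_Y$.
\end{enumerate}
\end{fct}

For $D\in\Cl R\otimes\bbR$, put $\rho(D):=\max_YD\cdot Z_Y$, where $Y$ runs over the minimal models. We define the rational polyhedral cone
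\[
C_R:=\{(r,D)\in\bbR\oplus(\Cl R\otimes\bbR)\mid r\ge\rho(D)\}.
\]

\begin{lem}\label{lem:inequality}
We have $[M]\in C_R$ for every $M\in\cm R$.
\end{lem}
\begin{proof}
Let $Y$ be a minimal model and $r:=\rk M$. We show that $\det M\cdot Z_Y\le r$, and we may assume $Z_Y\ne0$. Put $N:=\Hom_R(M,R)\in\cm R$, and let $\sh N$ be the reflexive sheaf on $Y$ which agrees with $N$ on the punctured spectrum $U$. The closed fibre has codimension two and $\sh N$ satisfies $(S_2)$. Hence $H^1(Y,\sh N)$ embeds into $H^1(U,\sh N)=H^2_\mm(N)=0$.

Let $h\colon S\to Y$ be the morphism in Fact \ref{fct:MMP} (2), and let $\sh V:=(h^*\sh N)^{\vee\vee}$, a vector bundle on $S$. We claim that $H^1(S,\sh V)=0$. All fibres over $R$ have dimension at most one, so $H^1$ and $R^1h_*$ are right exact. Locally on $Y$, the sheaf $h^*\sh N$ is a quotient of a free sheaf, and $R^1h_*\OO_S=0$. Since $h^*\sh N\to\sh V$ has a cokernel of finite length, we get $R^1h_*\sh V=0$. Outside a finite subset of $Y$, the sheaf $\sh N$ is locally free and $h$ is a closed immersion. So $\sh N\to h_*\sh V$ has a cokernel of finite length, and $H^1(Y,h_*\sh V)=0$. This proves the claim.

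The line bundle $\sh D:=(\bigwedge^r\sh N)^{\vee\vee}$ has class $-\det M$. The map $\bigwedge^r\sh N\to\sh D$ induces a map $\det\sh V\to h^*\sh D$. Thus $\det\sh V=(h^*\sh D)(-A)$ for an effective divisor $A$ contracted by $h$.

The effective exceptional cycles $\beta$ on $S$ with $\beta^2=-2$ are the positive roots of an ADE root system. Choose a minimal one with $h_*\beta=Z_Y$; it exists because the fundamental cycle has this property. If a curve $E$ contracted by $h$ satisfied $\beta\cdot E<0$, then $\beta-E$ would be a smaller such root. Hence $A\cdot\beta\ge0$. Since $\chi(\OO_\beta)=1$ and $H^1(\sh V|_\beta)=0$, we obtain
\[
0\le\chi(\sh V|_\beta)=r+\det\sh V\cdot\beta=r-\det M\cdot Z_Y-A\cdot\beta\le r-\det M\cdot Z_Y.\qedhere
\]
\end{proof}

\begin{prp}\label{prp:rigid}
\leavevmode
\begin{enumerate}
\item The function $\rho$ is a norm on $\Cl R\otimes\bbR$.
\item Every lattice point of $C_R$ is the class of a rigid module in $\cm R$, and this module is unique up to isomorphism.
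\item If $I$ is a divisorial ideal with class $D\ne0$, then $\Ext^1_R(I,R)$ is generated by $\rho(D)-1$ elements.
\end{enumerate}
\end{prp}
\begin{proof}
Given $D\in\Cl R$, choose a minimal model $Y$ on which $D$ is nef, and put $T(D):=\bigoplus_iT_i^{\oplus(D\cdot C_i)}$. Its class is $(D\cdot Z_Y,D)$. By Lemma \ref{lem:inequality}, it follows that $\rho(D)=D\cdot Z_Y=\rk T(D)$.

(1) The function $\rho$ is a maximum of finitely many rational linear forms. It is positive at the nonzero lattice points, and hence at all nonzero points. Lemma \ref{lem:inequality} for the dual of $T(D)$ gives $\rho(-D)\le\rho(D)$, so $\rho$ is symmetric.

(2) For $r\ge\rho(D)$, the module $T':=T(D)\oplus R^{\oplus(r-\rho(D))}$ is rigid of class $(r,D)$. Let $M\in\cm R$ be another one. We argue as in \cite{ZZ,DeK}. Take a minimal right $(\add T_Y)$-approximation $p$ of $M$, which gives a conflation
\[
0\to K\xrightarrow{u}T_0\xrightarrow{p}M\to0.
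\]
Then $\Ext^1_R(T_Y,K)=0$, so $\Ext^1_R(K,T_Y)=0$ by \eqref{eq:CY}. Since $M$ is rigid, every map $K\to M$ extends to $T_0$. It therefore has the form $pwu$ with $w\in\End_R(T_0)$. In particular, $\Hom_R(K,T_0)\to\Hom_R(K,M)$ is surjective, and $K$ is rigid. So $K\in\add T_Y$ by Fact \ref{fct:MMP} (4).

The classes of $R,T_1,\dots,T_n$ are linearly independent, and $[T_0]=[K]+[T']$. Hence $T_0\cong K\oplus T'$, and there is a split injection $v\colon K\to T_0$. Writing $pv=pwu$, we get $v=wu+uw'$ for some $w'\in\End_R(K)$. By the minimality of $p$, the map $u$ lies in the radical, and then so does $v$. Thus $K=0$ and $M\cong T'$.

(3) Fact \ref{fct:MMP} (3) and $H^1(Y,\OO_Y)=0$ give an exact sequence $0\to R^{\oplus(\rho(D)-1)}\to T(D)\to I\to0$. Apply $\Hom_R(-,R)$ and use $\Ext^1_R(T(D),R)=0$.
\end{proof}

\subsection{Quotients of iterated self-extensions}

\begin{thm}\label{thm:local}
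The following are equivalent for $M,N\in\cm R$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $N$ is a quotient of an object of $\gen{M}$.
\item $[N]\preceq[M]$ in $C_R$.
\end{enumerate}
\end{thm}
\begin{proof}
If (i) holds, then $a[M]=[N]+[K]$ for some $a\ge0$ and $K\in\cm R$. So (ii) follows from Lemma \ref{lem:inequality}.

Assume (ii). By Proposition \ref{prp:cover}, there is a rigid module $Q\in\add\gen{M}$ with a surjection $Q\to M$. Then $[M]\preceq[Q]$. The subcategory
\[
\cat S:=\{L\in\cm R\mid[L]\preceq[Q]\}
\]
is closed under extensions and direct summands, and it contains $N$. By Proposition \ref{prp:cover} again, $N$ is a quotient of some $Q'\in\cat S$ with $\Ext^1_R(Q',\cat S)=0$.

Choose $a>0$ with $a[Q]-[Q']\in C_R$. This lattice point is the class of a rigid module $T$ by Proposition \ref{prp:rigid} (2), and $T\in\cat S$. By \eqref{eq:CY}, the module $Q'\oplus T$ is rigid. It has the same class as the rigid module $Q^{\oplus a}$, so $Q'\oplus T\cong Q^{\oplus a}$. Hence $N$ is a quotient of $Q^{\oplus a}$, which is a direct summand of an object of $\gen{M}$.
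\end{proof}

\section{Classifying Serre subcategories on terminal threefolds}\label{s:global}

In this section, $X$ is a three-dimensional integral noetherian scheme with an ample line bundle. We assume that $X$ is regular outside a finite set $\Sigma$ of closed points, and that the completed local ring $R_x$ is an isolated cDV singularity for each $x\in\Sigma$. This covers the spectra of the rings in \S\ref{s:local}. By \cite{Reid}, it also covers all quasi-projective complex threefolds with Gorenstein terminal singularities.

The scheme $X$ is normal and Gorenstein, and the objects of $\cm X$ are locally free outside $\Sigma$. A divisorial sheaf is invertible if its completions at $\Sigma$ are free. So $D\mapsto(D_x)_x$ embeds $\Cl X/\Pic X$ into $\bigoplus_{x\in\Sigma}\Cl R_x$. We write $\rho_x$ for the norm attached to $R_x$. On $V_X:=(\Cl X/\Pic X)\otimes\bbR$ we define the norm $\rho_X(D):=\max_x\rho_x(D_x)$, with $\rho_X=0$ if $\Sigma=\emptyset$. The polytope $P_X$ of the introduction is its unit ball. Put
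\[
C_X:=\{(r,D)\in\bbR\oplus V_X\mid r\ge\rho_X(D)\}.
\]
The faces of $C_X$ are the cones over the faces of $\{1\}\times P_X$, the empty face giving $\{0\}$. By Lemma \ref{lem:inequality}, the class $[\sh M]:=(\rk\sh M,\det\sh M)$ of any $\sh M\in\cm X$ lies in $C_X$.

\begin{lem}\label{lem:realize}
Every lattice point $(r,D)$ of $C_X$ is the class of an object of $\cm X$.
\end{lem}
\begin{proof}
We may assume $r\ge1$. Let $\sh I$ be a divisorial sheaf representing $D$. The sheaf $\shExt^1(\sh I,\OO_X)$ is supported on $\Sigma$, and it is generated by $r-1$ sections by Proposition \ref{prp:rigid} (3). By Lemma \ref{lem:lift}, these sections lift to an extension
\[
0\to\bigoplus_{i=1}^{r-1}\OO_X(j_i)\to\sh M\to\sh I\to0,
\]
and then $\shExt^1(\sh M,\OO_X)=0$. The sheaf $\sh M$ is locally free outside $\Sigma$ and has depth at least two at each point of $\Sigma$. By local duality, the vanishing of $\shExt^1(\sh M,\OO_X)$ makes this depth three. Thus $\sh M\in\cm X$ and $[\sh M]=(r,D)$.
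\end{proof}

\begin{prp}\label{prp:global}
Let $\sh M,\sh N\in\cm X$ with $[\sh N]\preceq[\sh M]$ in $C_X$. Then $\sh N$ is a quotient of an object of $\cat E:=\gen{\sh M(j)\mid j\in\bbZ}$.
\end{prp}
\begin{proof}
We may assume $\sh M\ne0$. Since $X$ is quasi-compact, it suffices to find, for each $x\in X$, a map from an object of $\cat E$ to $\sh N$ which is surjective at $x$. By Lemma \ref{lem:lift}, it is enough to find $\sh E\in\cat E$ and a surjection $\sh E_x\to\sh N_x$. If $x\notin\Sigma$, then $\sh M_x$ is a nonzero free module, and there is nothing to prove.

Let $x\in\Sigma$, and denote the completion of the stalk at $x$ by a hat. For $\sh A,\sh C\in\cm X$, the module $\Ext^1(\sh C_x,\sh A_x)$ has finite length, so it equals $\Ext^1_{R_x}(\widehat{\sh C},\widehat{\sh A})$. By Lemma \ref{lem:lift} and induction on the number of extensions, every object of $\gen{\widehat{\sh M}}$ is of the form $\widehat{\sh E}$ with $\sh E\in\cat E$.

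We have $[\widehat{\sh N}]\preceq[\widehat{\sh M}]$ in $C_{R_x}$. So Theorem \ref{thm:local} gives a surjection $\widehat{\sh E}\to\widehat{\sh N}$ with $\sh E\in\cat E$. Modulo the maximal ideal, it agrees with a map $\sh E_x\to\sh N_x$, and this map is surjective by Nakayama's lemma.
\end{proof}

We are ready to prove the main theorem.

\begin{thm}\label{thm:main}
The following are equivalent for a subcategory $\cat X$ of $\cm X$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\cat X$ is a Serre subcategory.
\item $\cat X$ is a twist-closed torsion class.
\item $\cat X$ is a twist-closed torsionfree class.
\item $\cat X=\cm_FX$ for a face $F$ of $P_X$.
\end{enumerate}
The map $F\mapsto\cm_FX$ is an isomorphism from the lattice of faces of $P_X$ to the lattice of Serre subcategories of $\cm X$.
\end{thm}
\begin{proof}
The category $\cm_FX$ consists of the sheaves whose class lies in the face of $C_X$ corresponding to $F$. A sum of two elements of $C_X$ lies in a face if and only if both of them do. So (iv) implies (i). By Lemma \ref{lem:twist}, (i) implies (ii) and (iii).

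Assume (ii). Choose $\sh M\in\cat X$ such that the smallest face of $C_X$ containing $[\sh M]$ has the largest possible dimension. For $\sh N\in\cat X$, the class $[\sh M\oplus\sh N]$ must generate the same face, so $[\sh N]\preceq[\sh M]$. Conversely, every $\sh N\in\cm X$ with $[\sh N]\preceq[\sh M]$ belongs to $\cat X$ by Proposition \ref{prp:global}. This proves (iv).

The functor $\shHom(-,\OO_X)$ is an exact duality of $\cm X$. It exchanges the conditions (ii) and (iii) and preserves (i). Hence (iii) implies (i).

Finally, each face of $C_X$ is spanned by its lattice points. By Lemma \ref{lem:realize}, we have $\cm_FX\subseteq\cm_{F'}X$ if and only if $F\subseteq F'$.
\end{proof}

\begin{cor}\label{cor:defect}
Every maximal chain of Serre subcategories of $\cm X$ has length $\sigma(X)+1$. In particular, $0$ and $\cm X$ are the only Serre subcategories if and only if $X$ is $\bbQ$-factorial.
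\end{cor}
\begin{proof}
The polytope $P_X$ has dimension $\sigma(X)$, and $\sigma(X)=0$ means that $X$ is $\bbQ$-factorial.
\end{proof}

\section{Classifying Serre subcategories on surfaces}

In this section, $X$ is a noetherian Cohen--Macaulay scheme of dimension at most two with an ample line bundle. It need not be reduced or excellent. By the depth lemma, $\cm X$ is closed under kernels, and $\shHom(\sh G,\sh M)\in\cm X$ for every coherent $\sh G$ and every $\sh M\in\cm X$.

Let $K$ be the product of the local rings at the generic points of $X$. Our first step is to show that membership in a torsion class depends only on the generic stalk $\sh M_K$.

\begin{lem}\label{lem:isogeny}
Let $\cat T$ be a twist-closed torsion class of $\cm X$. If $\sh M\in\cat T$, $\sh N\in\cm X$ and $\sh M_K\cong\sh N_K$, then $\sh N\in\cat T$.
\end{lem}
\begin{proof}
Let $\cat C$ be the category of coherent sheaves supported on $\Supp\sh M$ whose associated points all have codimension one. By Lemma \ref{lem:lift}, some twist of $\sh M$ admits a generically bijective map to $\sh N$. This map is injective, and its cokernel lies in $\cat C$ by the depth lemma.

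Call $\sh Q\in\cat C$ \emph{good} if, for every exact sequence $0\to\sh A\to\sh B\to\sh Q\to0$ with $\sh A\in\cat T$ and $\sh B\in\cm X$, we have $\sh B\in\cat T$. It suffices to show that every object of $\cat C$ is good. We use three observations.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $\sh Q\in\cat C$ is a quotient of $\sh E\in\cat T$, then it is good. Indeed, $\sh B\times_{\sh Q}\sh E$ is an extension of $\sh E$ by $\sh A$ which surjects onto $\sh B$.
\item Good sheaves are closed under extensions. Indeed, the kernel of a map from $\sh B$ to an object of $\cat C$ lies in $\cm X$.
\item If a nonempty direct sum of twists of $\sh Q$ is good, then so is $\sh Q$. To see this, take the corresponding sum of twists of the given sequence.
\end{enumerate}
Every object of $\cat C$ is filtered by torsionfree sheaves of rank one on integral closed subschemes of codimension one. By (b), we may thus fix such a subscheme $Z\subseteq\Supp\sh M$ and assume that $\sh Q$ is torsionfree of rank one on $Z$.

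Choose a quotient $\sh J$ of $\sh M$ which is torsionfree of rank one on $Z$. Since $\dim Z\le1$, the blow-up of $Z$ along $\sh J$ is finite. So there is a finite birational extension $\OO_Z\subseteq\OO'$ such that $\sh J\OO'$ is invertible over $\OO'$. Every coherent $\OO'$-module is a quotient of a sum of twists of $\sh J\OO'$, and hence of $\sh M$. By (a), all torsionfree coherent $\OO'$-modules are good.

Let $\sh Q^\circ$ be the largest $\OO'$-submodule of $\sh Q\OO'$ contained in $\sh Q$. We use induction on the length of $\sh Q/\sh Q^\circ$. Choose global sections $c_i$ of $\OO'(j_i)$ for $1\le i\le a$, with $c_1=1$ and $j_1=0$, such that the sheaves $\sh Q_i:=\sum_{k\le i}c_k\sh Q(-j_k)$ increase strictly and $\sh Q_a=\sh Q\OO'$. For $i\ge2$, there is an exact sequence
\[
0\to\sh K_i\to\sh Q_{i-1}\oplus\sh Q(-j_i)\to\sh Q_i\to0,
\]
where $\sh K_i=\{q\in\sh Q(-j_i)\mid c_iq\in\sh Q_{i-1}\}$. We have $\sh Q^\circ(-j_i)\subseteq\sh K_i\subsetneq\sh Q(-j_i)$, so $\sh K_i$ is good by induction. The sum $\bigoplus_i\sh Q(-j_i)$ is filtered by $\sh K_2,\dots,\sh K_a$ and $\sh Q\OO'$. Therefore $\sh Q$ is good by (b) and (c).
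\end{proof}

\begin{thm}\label{thm:surface}
The twist-closed torsion classes of $\cm X$ are exactly its Serre subcategories. The assignment $W\mapsto\{\sh N\in\cm X\mid\Supp\sh N\subseteq W\}$ is a bijection between the following sets:
\begin{itemize}
\item The set of unions $W$ of irreducible components of $X$.
\item The set of Serre subcategories of $\cm X$.
\end{itemize}
\end{thm}
\begin{proof}
The category attached to $W$ is clearly a Serre subcategory. It determines $W$, because $\shHom(\OO_Z,\OO_X)\in\cm X$ has support $Z$ for each reduced irreducible component $Z$.

Let $\cat T$ be a twist-closed torsion class, and let $W$ be the union of the supports of its objects. By Lemma \ref{lem:twist}, it remains to show that $\cat T$ contains every $\sh N\in\cm X$ supported on $W$. By Lemma \ref{lem:lift}, the category $\cat T_K$ of generic stalks of objects of $\cat T$ is closed under extensions.

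Let $Z\subseteq W$ be a reduced irreducible component with generic point $\eta$, and choose $\sh M\in\cat T$ with $\sh M_\eta\ne0$. Then $\sh C:=\shHom(\OO_Z,\sh M)\in\cm X$ has generic stalk $\kappa(\eta)^{\oplus s}$ for some $s>0$. By Lemma \ref{lem:lift}, there is a generically surjective map $\sh M(-j)^{\oplus s}\to\sh C$. Its kernel $\sh A$ lies in $\cm X$. By the same lemma, the resulting extension of $\sh C_K$ by $\sh A_K$ lifts to a conflation
\[
0\to\sh A\to\sh B\to\sh C(-j')\to0\qquad\text{with}\qquad\sh B_K\cong\sh M_K^{\oplus s}.
\]
Lemma \ref{lem:isogeny} gives $\sh B\in\cat T$. Hence $\sh C\in\cat T$ and $\kappa(\eta)^{\oplus s}\in\cat T_K$.

Now let $\sh N\in\cm X$ be supported on $W$. A suitable power $\sh N_K^{\oplus m}$ is filtered by the modules $\kappa(\eta)^{\oplus s}$ just found, so it lies in $\cat T_K$. By Lemma \ref{lem:isogeny}, we get $\sh N^{\oplus m}\in\cat T$, and thus $\sh N\in\cat T$.
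\end{proof}

\section{Examples}

\subsection{Some polytopes}\label{ss:polytopes}

\begin{ex}\label{ex:one curve}
Suppose that a minimal model of $R$ has a single exceptional curve, of multiplicity $\ell$. Then $\Cl R=\bbZ$ and $\rho(D)=\ell|D|$, so the polytope is the interval $[-1/\ell,1/\ell]$. Hence $\cm R$ has four Serre subcategories. For the node $R=\bbC[[u,v,x,y]]/(uv-xy)$, they are
\[
0,\qquad\add\,(u,x),\qquad\add\,(u,y),\qquad\cm R.
\]
All nonzero objects of $\cm R$ have the same depth at each prime. So, unlike the subcategories studied in \cite{KS}, the torsionfree classes of $\cm R$ are not determined by depths.
\end{ex}

\begin{ex}
Let $X$ be a projective threefold whose singularities are $N$ nodes. Then $V_X$ is a subspace of $\bbR^N$ of dimension $\sigma(X)$, and $P_X=V_X\cap[-1,1]^N$ by Example \ref{ex:one curve}. The lattice of Serre subcategories thus depends on the global position of the nodes, and not only on their local rings.
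\end{ex}

\begin{ex}
Let $R=\bbC[[u,v,x,y]]/(uv-f_1\cdots f_m)$ be singular, where $f_1,\dots,f_m$ are pairwise non-associate prime elements of $\bbC[[x,y]]$. By \cite[\S5]{IW18}, we have $\Cl R=\bbZ^m/\bbZ(1,\dots,1)$, where the ideal $(u,\prod_{i\in I}f_i)$ corresponds to the indicator vector of $I$. Moreover, the direct sum of the ideals attached to a chain of subsets $I$ is rigid.

For $a\in\bbZ^m$, these ideals give a rigid module without free summands, of determinant $a$ and rank $\max_ia_i-\min_ia_i$. By Proposition \ref{prp:rigid}, this rank is $\rho(a)$. So the polytope is the image of the cube $[0,1]^m$. Its proper nonempty faces are
\[
\{a\mid\rho(a)\le1\text{ and }a_i-a_j=1\text{ for all }i\in I,\ j\in J\},
\]
where $I$ and $J$ are disjoint nonempty subsets of $\{1,\dots,m\}$. Hence $\cm R$ has exactly $3^m-2^{m+1}+3$ Serre subcategories. For $m=3$ they form the face lattice of a hexagon. This lattice is not distributive, so it is not the lattice of closed subsets of any topological space.
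\end{ex}

\subsection{A log terminal singularity}

Let $q$ and $b$ be general quadratic forms in $x=(x_1,\dots,x_4)$. Put $Q:=\{q=0\}\cong\bbP^1\times\bbP^1$, and consider the quartic del Pezzo surface $Y:=\{q=0,\ w^2=b\}\subseteq\bbP^4$. It has a double cover $\pi\colon Y\to Q$ with $\OO_Y(1)=\pi^*\OO_Q(1,1)=\omega_Y^{-1}$. Let $R$ be the completion of
\[
S:=\bigoplus_{k\ge0}H^0(Y,\OO_Y(2k))
\]
at its irrelevant ideal, and let $\mm$ be the maximal ideal of $R$. Then $R$ is an isolated log terminal singularity of dimension three, and $\gr_\mm R=S$. We build Serre subcategories of $\cm R$ from the classical spinor bundles on $Y$.

Let $\cat U$ be the category of coherent sheaves $\sh E$ on $Y$ such that $\pi_*\sh E\cong V\otimes\OO_Q$ for a vector space $V$. These sheaves are locally free, and $\cat U$ is closed under extensions. The action of $w$ on $\pi_*\sh E$ is a matrix $\gamma(x)$ of linear forms with $\gamma(x)^2\equiv b(x)$ modulo $q$. This identifies $\cat U$ with the category of pairs $(V,\gamma)$, so $\cat U$ is an abelian length category.

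If $\lambda\in\bbC$ and $b+\lambda q$ is nondegenerate, then the simple module over its Clifford algebra is a simple object of $\cat U$. It determines $\lambda$. Hence $\cat U$ has $2^{\aleph_0}$ simple objects.

\begin{lem}\label{lem:vanishing}
For $\sh E,\sh E'\in\cat U$, we have $H^1(Y,\sh E^\vee\otimes\sh E'(m))=0$ unless $m\in\{-1,0\}$.
\end{lem}
\begin{proof}
Pushing forward to $Q$, we see that $H^1(\sh E'(j))=0$ for all $j$ and $H^2(\sh E'(j))=0$ for $j\ge-1$. The kernel $\sh K$ of $V\otimes\OO_Y\to\sh E$ is the image of $w-\gamma$, so it is a quotient of $V\otimes\OO_Y(-1)$. Hence, for $j\ge0$,
\[
H^1(\sh E\otimes\sh E'(j))\subseteq H^2(\sh K\otimes\sh E'(j))=0.
\]
Duality for $\pi$ gives $\sh E^\vee(1)\in\cat U$, so the assertion holds for $m\ge1$. The case $m\le-2$ follows by Serre duality.
\end{proof}

For $\sh E\in\cat U$, consider the graded $S$-module
\[
M(\sh E):=\bigoplus_{k\in\bbZ}H^0\bigl(Y,\sh E\otimes\pi^*\OO_Q(1+2k,3+2k)\bigr).
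\]
Three sections of $\OO_Q(2,2)$ without common zeros give a finite map $Q\to\bbP^2$ and a Noether normalization $A\subseteq S$. The bundles $\OO_Q(1+2k,3+2k)$ have no $H^1$, and they have no cohomology at all for $k=-1,-2$. By Horrocks' criterion, $M(\sh E)$ is a free $A$-module generated in degree zero. In particular, its completion $\widehat M(\sh E)$ lies in $\cm R$.

\begin{thm}\label{thm:wild}
For a set $\Lambda$ of simple objects of $\cat U$, let $\cat S_\Lambda$ consist of the modules $\widehat M(\sh E)$ such that all composition factors of $\sh E$ lie in $\Lambda$. Then the categories $\cat S_\Lambda$ are pairwise distinct Serre subcategories of $\cm R$.
\end{thm}
\begin{proof}
We have $\gr_\mm\widehat M(\sh E)=M(\sh E)$, which determines $\sh E$. So the $\cat S_\Lambda$ are pairwise distinct. Since $M(\sh E')$ has depth three, Lemma \ref{lem:vanishing} gives
\begin{equation}\label{eq:degree zero}
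\Ext^1_S(M(\sh E),M(\sh E'))_k=H^1(Y,\sh E^\vee\otimes\sh E'(2k))=0\qquad(k\ne0).
\end{equation}
Thus every extension of $\widehat M(\sh E)$ by $\widehat M(\sh E')$ comes from an extension of $\sh E$ by $\sh E'$. Hence $\cat S_\Lambda$ is closed under extensions.

Let $0\to N'\to\widehat M(\sh E)\to N''\to0$ be a conflation. Its terms are free over the completion $(\widehat A,\nn)$, so it splits over $\widehat A$. Since $\mm\widehat M(\sh E)=\nn\widehat M(\sh E)$, the $\mm$-adic and $\nn$-adic filtrations agree on all three terms. We obtain an exact sequence
\[
0\to\gr N'\to M(\sh E)\to\gr N''\to0
\]
of graded $S$-modules, all free over $A$ and generated in degree zero. Sheafifying and tensoring with $\pi^*\OO_Q(-1,-3)$, we get an exact sequence $0\to\sh E'\to\sh E\to\sh E''\to0$ of vector bundles whose nonzero terms have the same slope. So $\pi_*\sh E'$ is a subbundle of degree zero of the trivial bundle $V\otimes\OO_Q$. Such a subbundle comes from a subspace of $V$. Hence $\sh E',\sh E''\in\cat U$, with $\gr N'\cong M(\sh E')$ and $\gr N''\cong M(\sh E'')$.

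It remains to show that $N\in\{N',N''\}$ is isomorphic to the completion of $G:=\gr N$. Consider the graded $S[u]$-module $\widetilde N:=\bigoplus_{i\in\bbZ}\mm^iN$. Here $\mm^i=R$ for $i\le0$, and $u$ has degree $-1$ and acts by the inclusions. Then $u^j\widetilde N/u^{j+1}\widetilde N\cong G(j)$.

For $j\ge1$, the obstruction to lifting a graded $S$-linear map $G\to\widetilde N/u^j\widetilde N$ to $\widetilde N/u^{j+1}\widetilde N$ lies in $\Ext^1_S(G,G)_j$, which vanishes by \eqref{eq:degree zero}. Since $N$ is complete, the identity of $G$ lifts to a graded map $G\to\widetilde N$. This gives an $S$-linear map $G\to N$ which induces the identity on associated graded modules. Hence $\widehat G\cong N$.
\end{proof}

\end{document}
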